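\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cper{{\mathcal{C}_{\mathrm{per}}}}
\newcommand\cA{{\mathcal{A}}}
\newcommand\cB{{\mathcal{B}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cM{{\mathcal{M}}}
\newcommand\cN{{\mathcal{N}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp ADMM rates for the logarithmic CH equation]
{Sharp Mesh-Independent Convergence Rates of an ADMM Solver for the Cahn-Hilliard Equation with Flory-Huggins Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Liang and Qiao proposed an alternating direction method of multipliers (ADMM) for the convex splitting schemes of the logarithmic Cahn-Hilliard equation and proved that it always converges. We show that the same iteration converges linearly in the maximum norm, at a rate independent of the mesh. This holds in every dimension, for both schemes, for every time step and all penalty parameters, and without a separation hypothesis. The rate is explicit. It is sharp up to an absolute constant for reciprocal penalties, and it identifies penalties of optimal order. We then ask whether the convergence is also uniform in the time step. For the first-order scheme with an initial chemical potential bounded in $H^1$, the answer is yes in dimensions one and two and no in dimension three. In the latter case the error can stay above an algebraic rate for a number of iterations that is exponential in a power of the inverse time step.
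\end{abstract}

\maketitle

\section{Introduction}

Phase separation in a binary mixture is commonly modeled by the Cahn-Hilliard equation \cite{CH}. With the Flory-Huggins free energy
\[
E(u)=\int_\Omega\Big(F(u)-\frac{\theta_0}{2}u^2+\frac{\epsilon^2}{2}|\nabla u|^2\Big)\,dx,
\]
where $F(u)=(1+u)\log(1+u)+(1-u)\log(1-u)$, it takes the form
\[
\partial_tu=\Delta w,\qquad w=\beta(u)-\epsilon^2\Delta u-\theta_0u,\qquad \beta(u)=F'(u)=\log\frac{1+u}{1-u}.
\]
Here $\epsilon,\theta_0>0$, and $\Omega=(0,L)^d$ is a periodic box. The convex splitting schemes of Chen, Wang, Wang and Wise \cite{CWWW} are uniquely solvable and keep $u$ in $(-1,1)$ for every time step $\tau$ and mesh size $h$. The price is a singular nonlinear system at each step.

Diegel, Wang and Wise \cite{DWW} proved geometric convergence of a preconditioned steepest descent solver for this system, under separation and step size assumptions. Li, Liang and Qiao \cite{LLQ} applied an alternating direction method of multipliers (ADMM) to a minimax form of the system. One iteration consists of a constant-coefficient linear solve and a scalar equation at each node. Their main theorem states that the iteration converges for all $\tau$ and $h$, with no separation assumption. In the version of June 2025 it is proved by compactness on a fixed grid and gives no rate.

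Several rates have been obtained since. Jiang, Liang and Lu \cite{JLL} proved unconditional linear convergence of an ADMM for the Allen-Cahn equation, and they describe the linear convergence known for the solver of \cite{LLQ} as relying on strict separation. Li, Liang, Liu and Qiao \cite{LLLQ} treated an ADMM for multi-component Cahn-Hilliard systems. Their linear rate holds for every time step but depends on the mesh. Zhu, Wu and Chen \cite{ZWC} obtained a mesh-independent contraction for a primal-dual hybrid gradient solver, assuming uniform separation of the discrete solutions and a small time step. Jiang and Lu \cite{JL} proved mesh-uniform ADMM rates for two models with quartic nonlinearities. General linear rates for operator splitting \cite{LM,GB,MV} require one of the two operators to be Lipschitz. Here the Lipschitz constant of $\Delta_h$ is of order $h^{-2}$, and $\beta$ has none.

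Thus the available rates for the logarithmic Cahn-Hilliard equation either deteriorate under mesh refinement or need separation and small steps. We remove these restrictions for the unmodified solver of \cite{LLQ}. Let $\rho_u,\rho_w$ be its penalty parameters, let $u^*$ be the solution of the time step, and put
\[
b=\max\beta'(u^*)=\frac{2}{1-\|u^*\|_\infty^2},\qquad \kappa=1+\frac{\epsilon}{\sqrt\tau}.
\]
The number $b$ admits an a priori bound that does not involve $h$. Our results are the following.

(a) From any starting value, the maximum norm error is at most the initial error times $\exp(-(k-k_0)/(120K))$ after $k\ge k_0$ iterations. Here $k_0$ does not depend on $h$, and
\[
K=\Big(2+\rho_u\rho_w+\frac1{\rho_u\rho_w}\Big)\Big(\frac{\rho_u}{\kappa}+\frac{\kappa+b}{\rho_u}\Big).
\]
This holds for both schemes, all $\tau$ and all $d$ (Theorem \ref{thm:main} and Corollary \ref{cor:main}).

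(b) If $\epsilon\sqrt\tau\le L^2$ and $\rho_u\rho_w=1$, then $K$ is the worst-case number of iterations per digit, up to an absolute constant. The choice $\rho_u=1/\rho_w=\sqrt{\kappa(\kappa+b)}$ gives $K=8\sqrt{1+b/\kappa}$, and no choice of parameters has a better order (Theorem \ref{thm:sharp}).

(c) Consider the first-order scheme with an initial chemical potential bounded in $H^1$. If $d\le2$, the penalties $\rho_u=1/\rho_w=\tau^{-1/2}$ give a geometric error bound that is uniform in $h$, $\tau$ and the time level (Theorem \ref{thm:uniform}). If $d=3$, no such bound holds for any penalties of polynomial size in $\tau^{\pm1}$ (Theorem \ref{thm:counter}).

As in \cite{JL,ZWC}, we first bound the iterates pointwise and then derive a contraction. The difficulty is to bound the multiplier, and with it the logarithm of the iterate, when the initial error is not small. We observe that the Lyapunov identity of \cite{LLQ} holds node by node, up to a discrete Laplacian. Summing it over the iterations gives an elliptic inequality, to which a maximum principle applies. This resembles Duvaut's time integration for the Stefan problem \cite{Du}.

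Section \ref{sec:review} recalls the schemes and collects grid estimates. Section \ref{sec:admm} states the solver and derives its error equations. Section \ref{sec:conv} proves (a), and Section \ref{sec:sharp} proves (b) and (c). Section \ref{sec:concl} lists what remains open.

\section{Review of the numerical schemes}\label{sec:review}

Let $N\ge2$ and $h=L/N$, and let $\cper$ be the space of $L$-periodic functions on the uniform grid of spacing $h$. We write $\nabla_h$ for the forward difference gradient and $\Delta_h$ for the $(2d+1)$-point Laplacian. The average of $v$ over the $N^d$ nodes is $\overline v$. We set $\langle v,z\rangle=\overline{v\cdot z}$ and $\|v\|_2^2=\langle v,v\rangle$, so that $\|v\|_2\le\|v\|_\infty$. For vector-valued functions $|\cdot|$ is the Euclidean norm at a node. Finally, $\osc v=\max v-\min v$.

The eigenvalues of $-\Delta_h$ are
\[
\lambda_j=\frac4{h^2}\sum_{i=1}^d\sin^2\frac{\pi j_i}{N}\ge\frac{16|j|^2}{L^2},\qquad -\frac N2<j_i\le\frac N2 .
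\]
In particular $\|v-\overline v\|_2\le\frac L4\|\nabla_hv\|_2\le\frac{L^2}{16}\|\Delta_hv\|_2$.

\begin{lemma}\label{lem:grid}
Let $t>0$ and $\Gamma_t=(1+L/\sqrt t)^d$. For scalar or vector-valued $v$,
\begin{align}
\|v\|_\infty&\le\Gamma_t^{1/2}\|v\|_2+t\|\Delta_hv\|_\infty,\label{eq:g1}\\
\|v-\overline v\|_\infty&\le2^dL^2\|\Delta_hv\|_\infty.\label{eq:g2}
\end{align}
If $W\ge0$ and $-\Delta_hW\le M$ for a constant $M$, then
\begin{equation}\label{eq:g3}
W\le2^d\,\overline W+L^2M.
\end{equation}
If $d\le3$ and $t\le1$, then, with $C=C(L)$,
\begin{align}
\|v\|_\infty&\le C\big(t^{-3/4}\|v\|_2+t^{1/4}\|\Delta_hv\|_2\big),\label{eq:g4}\\
\|v-\overline v\|_\infty&\le C\omega_d(t)\|\nabla_hv\|_2+t\|\Delta_hv\|_\infty,\label{eq:g5}\\
|v(x)-v(x')|&\le C|x-x'|^{1/2}\|\Delta_hv\|_2,\label{eq:g6}
\end{align}
where $\omega_1(t)=\omega_2(t)=\sqrt{\log(2/t)}$ and $\omega_3(t)=t^{-1/4}$.
\end{lemma}

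\begin{proof}
The operator $S_t=e^{t\Delta_h}$ averages against a nonnegative kernel of mean one, bounded by $\sum_je^{-t\lambda_j}\le\Gamma_t$. Hence $|S_tv|\le\Gamma_t\overline{|v|}$, and by Jensen's inequality $|S_tv|\le\Gamma_t^{1/2}\|v\|_2$. The identity
\[
v=S_tv-\int_0^tS_s\Delta_hv\,ds
\]
now gives \eqref{eq:g1} and \eqref{eq:g4}. With $t=L^2$ it gives \eqref{eq:g3} and, by the Poincar\'e inequality, \eqref{eq:g2}. It also gives \eqref{eq:g5}, which for $d=2$ is a form of the Brezis-Gallouet inequality \cite{BG}, because
\[
\|S_t(v-\overline v)\|_\infty^2\le\|\nabla_hv\|_2^2\sum_{j\ne0}e^{-2t\lambda_j}/\lambda_j\le C\omega_d(t)^2\|\nabla_hv\|_2^2 .
\]
Finally, \eqref{eq:g6} follows from the Fourier expansion, the Cauchy-Schwarz inequality and $\sum_{j\ne0}\min\{1,s|j|\}^2|j|^{-4}\le Cs$.
\end{proof}

The first-order scheme of \cite{CWWW} is
\begin{equation}\label{eq:first}
u^{n+1}-u^n=\tau\Delta_hw^{n+1},\qquad w^{n+1}=\beta(u^{n+1})-\epsilon^2\Delta_hu^{n+1}-\theta_0u^n .
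\end{equation}
The second-order scheme, with a stabilization parameter $A\ge0$, is
\begin{equation}\label{eq:second}
\begin{aligned}
&3u^{n+1}-4u^n+u^{n-1}=2\tau\Delta_hw^{n+1},\\
&w^{n+1}=\beta(u^{n+1})-\epsilon^2\Delta_hu^{n+1}-\theta_0(2u^n-u^{n-1})-A\tau\theta_0^2\Delta_h(u^{n+1}-u^n).
\end{aligned}
\end{equation}
Each step of either scheme has the form
\begin{equation}\label{eq:step}
u-f=\tau\Delta_hw,\qquad w=\beta(u)-\epsilon^2\Delta_hu-g,\qquad g=g_1+g_2,\quad|\overline f|<1 .
\end{equation}
For \eqref{eq:first} we take $f=u^n$, $g_1=0$ and $g_2=\theta_0u^n$. For \eqref{eq:second} we replace $(\epsilon^2,\tau)$ by $(\epsilon^2+A\tau\theta_0^2,2\tau/3)$ and take
\[
f=\tfrac13(4u^n-u^{n-1}),\qquad g_1=-A\tau\theta_0^2\Delta_hu^n,\qquad g_2=\theta_0(2u^n-u^{n-1}).
\]
In statements about \eqref{eq:step}, $\epsilon$ and $\tau$ always mean the coefficients appearing there.

As in \cite{CWWW}, \eqref{eq:step} has a unique solution $(u^*,w^*)$ with $|u^*|<1$. Indeed, it is the Euler-Lagrange system of a strictly convex functional on $\{|u|\le1,\ \overline u=\overline f\}$. The minimizer cannot touch $\pm1$, since the functional would then have slope $-\infty$ in the direction of the constant $\overline f$. We put
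\[
b=\max\beta'(u^*)=1+\cosh\|\beta(u^*)\|_\infty .
\]
The next lemma bounds $b$ independently of $h$. A space-continuous counterpart is \cite[Proposition 2.1]{ZWC}.

\begin{lemma}\label{lem:sep}
Let $\cB=|\beta(\overline f)|+2\|g\|_\infty+2^{d+1}L^2(1+\|f\|_\infty)/\tau$. Then
\[
\|\beta(u^*)\|_\infty\le\|w^*+g\|_\infty\le|\beta(\overline f)|+\osc(w^*+g)\le\cB,
\]
and $\epsilon^2\|\Delta_hu^*\|_\infty\le2\cB$.
\end{lemma}

\begin{proof}
Evaluate $w^*+g=\beta(u^*)-\epsilon^2\Delta_hu^*$ at a maximum and at a minimum of $u^*$. This shows that all values of $\beta(u^*)$ lie between the minimum and the maximum of $w^*+g$. So does $\beta(\overline f)=\beta(\overline{u^*})$, and the first two inequalities follow. The third is \eqref{eq:g2} applied to $\tau\Delta_hw^*=u^*-f$. The last bound follows from the equation for $w^*$.
\end{proof}

\section{The ADMM solver and its error equations}\label{sec:admm}

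Fix $\alpha\in[0,1]$ and $\rho_u,\rho_w>0$, and write $\alpha'=1-\alpha$. Algorithms 1 and 2 of \cite{LLQ} are the following iteration for \eqref{eq:step}. Given $u_2^{(k)},w_2^{(k)},u_3^{(k)},w_3^{(k)}$, first solve the linear system
\begin{equation}\label{eq:lin}
\begin{aligned}
-\epsilon^2\Delta_hu_1^{(k+1)}-g_1-\alpha w_1^{(k+1)}+u_3^{(k)}+\rho_u(u_1^{(k+1)}-u_2^{(k)})&=0,\\
\alpha(f-u_1^{(k+1)})+\tau\Delta_hw_1^{(k+1)}-w_3^{(k)}-\rho_w(w_1^{(k+1)}-w_2^{(k)})&=0.
\end{aligned}
\end{equation}
Then determine the remaining unknowns at each node from
\begin{equation}\label{eq:nonlin}
\begin{aligned}
u_3^{(k+1)}&=u_3^{(k)}+\rho_u(u_1^{(k+1)}-u_2^{(k+1)})=\beta(u_2^{(k+1)})-g_2-\alpha'w_2^{(k+1)},\\
w_3^{(k+1)}&=w_3^{(k)}+\rho_w(w_1^{(k+1)}-w_2^{(k+1)})=\alpha'(u_2^{(k+1)}-f).
\end{aligned}
\end{equation}
We allow arbitrary starting values. The choice in \cite{LLQ}, namely $u_2^{(0)}=u^n$ and $w_2^{(0)}=u_3^{(0)}=w_3^{(0)}=0$, will be called the \emph{standard start}. The fixed point is $u_1=u_2=u^*$, $w_1=w_2=w^*$, with multipliers
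\[
u_3^*=\beta(u^*)-g_2-\alpha'w^*,\qquad w_3^*=\alpha'(u^*-f).
\]
We measure the error by
\[
\cE_k=\|u_2^{(k)}-u^*\|_\infty+\|w_2^{(k)}-w^*\|_\infty+\|u_3^{(k)}-u_3^*\|_\infty+\|w_3^{(k)}-w_3^*\|_\infty .
\]

It is convenient to use Douglas-Rachford variables \cite{LM,EB}. Define
\begin{align*}
X^k&=(p_1^k,q_1^k)=\big(\rho_u^{1/2}(u_1^{(k)}-u^*),\ \rho_w^{1/2}(w_1^{(k)}-w^*)\big),\\
Z^k&=(p^k,q^k)=\big(\rho_u^{1/2}(u_2^{(k)}-u^*),\ \rho_w^{1/2}(w_2^{(k)}-w^*)\big),\\
Y^k&=\big(\rho_u^{-1/2}(u_3^{(k)}-u_3^*),\ \rho_w^{-1/2}(w_3^{(k)}-w_3^*)\big),
\end{align*}
and let $e^k=Z^k+Y^k$ and $r^k=X^{k+1}-Z^k$. Put
\[
a_1=\frac{\epsilon^2}{\rho_u},\qquad a_2=\frac\tau{\rho_w},\qquad\sigma=\frac1{\sqrt{\rho_u\rho_w}},\qquad J(p,q)=(-q,p),
\]
and $\cA=-\diag(a_1,a_2)\Delta_h+\alpha\sigma J$. For $k\ge1$ let
\[
b_k=\frac{\beta(u_2^{(k)})-\beta(u^*)}{u_2^{(k)}-u^*}\ge2,\qquad \xi^k=\frac{b_k}{\rho_u}\,p^k,
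\]
with $b_k=\beta'(u^*)$ at nodes where $u_2^{(k)}=u^*$. Subtracting the fixed point from \eqref{eq:lin} and \eqref{eq:nonlin} gives
\begin{align}
(I+\cA)X^{k+1}=Z^k-Y^k,\qquad e^{k+1}&=Y^k+X^{k+1}&&(k\ge0),\label{eq:err1}\\
Y^k&=(\xi^k,0)+\alpha'\sigma JZ^k&&(k\ge1).\label{eq:err2}
\end{align}
For $k\ge1$ we have $Z^k\cdot Y^k=\xi^kp^k\ge0$. Hence, at every node,
\begin{equation}\label{eq:pyth}
|e^k|^2=|Z^k|^2+|Y^k|^2+2\xi^kp^k,\qquad |Z^k|,\ |Y^k|,\ |Z^k-Y^k|\le|e^k| .
\end{equation}
Since $e^k=(I+\alpha'\sigma J)Z^k+(\xi^k,0)$, we also have
\begin{equation}\label{eq:point}
|e^k|^2\le2(1+\sigma^2)|Z^k|^2+2(\xi^k)^2\le\max\Big\{2(1+\sigma^2),\frac{b_k}{\rho_u}\Big\}\big(|e^k|^2-|Y^k|^2\big).
\end{equation}

\begin{lemma}\label{lem:secant}
For $k\ge1$, at every node, $b_k\le b(1+\rho_u^{1/2}|\xi^k|)$. Moreover, $b_k\le2b$ wherever $|u_2^{(k)}-u^*|\le1/(2b)$.
\end{lemma}

\begin{proof}
Let $v=\beta(u_2^{(k)})$, $v^*=\beta(u^*)$ and $s=|v-v^*|=\rho_u^{1/2}|\xi^k|$. We have $\beta^{-1}(v)=\tanh(v/2)$ and $\cosh(v/2)\le e^{s/2}\cosh(v^*/2)$. Therefore
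\[
|u_2^{(k)}-u^*|=\frac{\sinh(s/2)}{\cosh(v/2)\cosh(v^*/2)}\ge\frac{1-e^{-s}}{\beta'(u^*)}\ge\frac{s}{b(1+s)} .
\]
This is the first claim. It can be written as $b_k\le b+b\,b_k|u_2^{(k)}-u^*|$, which gives the second.
\end{proof}

The quantity $\|e^k\|_2^2$ plays the role of the Lyapunov function in \cite{LLQ}. We need its evolution before averaging over the grid.

\begin{lemma}\label{lem:identity}
For $k\ge1$, at every node,
\begin{equation}\label{eq:local}
|e^k|^2-|e^{k+1}|^2=|r^k|^2+2\xi^kp^k-2a_1p_1^{k+1}\Delta_hp_1^{k+1}-2a_2q_1^{k+1}\Delta_hq_1^{k+1}.
\end{equation}
Consequently $D_k:=\|e^k\|_2^2-\|e^{k+1}\|_2^2$ satisfies
\begin{equation}\label{eq:D}
D_k=\|r^k\|_2^2+2\langle\xi^k,p^k\rangle+2a_1\|\nabla_hp_1^{k+1}\|_2^2+2a_2\|\nabla_hq_1^{k+1}\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:err1}, $e^{k+1}=e^k+r^k$ and $\cA X^{k+1}=-Y^k-r^k$. Since $J$ is skew, the right side of \eqref{eq:local} equals
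\begin{align*}
|r^k|^2+2Z^k\cdot Y^k+2X^{k+1}\cdot\cA X^{k+1}&=|r^k|^2+2Z^k\cdot Y^k-2(Z^k+r^k)\cdot(Y^k+r^k)\\
&=-2r^k\cdot e^k-|r^k|^2 .
\end{align*}
This is the left side. Summation by parts gives \eqref{eq:D}.
\end{proof}

\section{Mesh-independent linear convergence}\label{sec:conv}

We first show that an iteration contracts whenever the slopes $b_k$ are bounded. We then prove that they are bounded, uniformly in $k$ and $h$. Let $\kappa=1+\epsilon/\sqrt\tau$ and, for $\Lambda\ge2$,
\begin{equation}\label{eq:K}
K(\Lambda)=(\sigma+\sigma^{-1})^2\Big(\frac{\rho_u}{\kappa}+\frac{\kappa+\Lambda}{\rho_u}\Big).
\end{equation}
The last factor is at least $2$. Thus $K(\Lambda)\ge\max\{8,\ 2(1+\sigma^2),\ \Lambda/\rho_u\}$.

\begin{lemma}\label{lem:L2}
If $k\ge1$ and $b_k\le\Lambda$ at all nodes, then
\[
\|e^{k+1}\|_2\le\Big(1-\frac1{30K(\Lambda)}\Big)\|e^k\|_2 .
\]
\end{lemma}

\begin{proof}
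We omit the indices, so that $X=(p_1,q_1)$ belongs to step $k+1$ and the other quantities to step $k$. Insert \eqref{eq:err2} and $Z=X-r$ into $\cA X+Y+r=0$. With $\zeta=(\zeta_1,\zeta_2)=r-\alpha'\sigma Jr$ we obtain
\begin{equation}\label{eq:two}
\sigma q_1=-a_1\Delta_hp_1+\xi+\zeta_1,\qquad\sigma p_1=a_2\Delta_hq_1-\zeta_2 .
\end{equation}
From \eqref{eq:D} and $2\le b_k\le\Lambda$,
\begin{equation}\label{eq:fromD}
\begin{gathered}
\|\zeta\|_2^2\le(1+\sigma^2)D,\qquad\|p\|_2^2\le\frac{\rho_u}4D,\qquad\|\xi\|_2^2\le\frac{\Lambda}{2\rho_u}D,\\
|\langle\nabla_hp_1,\nabla_hq_1\rangle|\le\frac{D}{4\sqrt{a_1a_2}} .
\end{gathered}
\end{equation}
Test the two equations in \eqref{eq:two} with $q_1$ and $p_1$, respectively, and use Young's inequality. Since
\[
\frac1\sigma\sqrt{\frac{a_1}{a_2}}=\frac{\kappa-1}{\sigma^2\rho_u},\qquad\frac1\sigma\sqrt{\frac{a_2}{a_1}}=\frac{\rho_u}{\kappa-1},
\]
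this gives
\begin{align*}
\|q_1\|_2^2&\le\frac{\kappa-1}{2\sigma^2\rho_u}D+\frac{\|\xi+\zeta_1\|_2^2}{\sigma^2}\le\Big(\frac{\kappa+\Lambda}{\sigma^2\rho_u}+2+2\sigma^{-2}\Big)D,\\
\|p_1\|_2^2&\le\Big(\frac{\rho_u}{2(\kappa-1)}+1+\sigma^{-2}\Big)D .
\end{align*}
Now use $Z=X-r$ and $\|r\|_2^2\le D$. For $p$ we use the last estimate if $\kappa\ge2$, and \eqref{eq:fromD} if $\kappa<2$. The result is
\[
\|p\|_2^2\le\Big(\frac{2\rho_u}\kappa+4+2\sigma^{-2}\Big)D,\qquad\|q\|_2^2\le\Big(\frac{2(\kappa+\Lambda)}{\sigma^2\rho_u}+6+4\sigma^{-2}\Big)D .
\]
The last factor in \eqref{eq:K} is at least $2$, so $(1+\sigma^2)\|Z\|_2^2\le7K(\Lambda)D$. The first inequality in \eqref{eq:point} then gives $\|e\|_2^2\le15K(\Lambda)D$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:res}
Let $a=\min\{a_1,a_2\}$ and $0<\vartheta\le1$. For every $\Phi\in\cper\times\cper$,
\[
\|(I+\cA)^{-1}\Phi\|_2\le\|\Phi\|_2,\qquad\|(I+\cA)^{-1}\Phi\|_\infty\le\vartheta\|\Phi\|_\infty+G(\vartheta)\|\Phi\|_2,
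\]
where $G(\vartheta)=2\big(1+L\sqrt{2(1+\sigma)/(\vartheta a)}\,\big)^{d/2}$.
\end{lemma}

\begin{proof}
The first bound follows from $\langle\cA X,X\rangle\ge0$. If $(I+\cA)X=\Phi$, then $a|\Delta_hX|\le(1+\sigma)|X|+|\Phi|$ at every node. Apply \eqref{eq:g1} with $t=\vartheta a/(2(1+\sigma))$, and absorb the term $\frac\vartheta2\|X\|_\infty$ into the left side.
\end{proof}

Define the norm
\[
\cN_\Lambda(e)=\|e\|_\infty+60K(\Lambda)\,G\Big(\frac1{4K(\Lambda)}\Big)\|e\|_2 .
\]

\begin{proposition}\label{prop:contr}
If $k\ge1$ and $b_k\le\Lambda$ at all nodes, then
\[
\cN_\Lambda(e^{k+1})\le\Big(1-\frac1{60K(\Lambda)}\Big)\cN_\Lambda(e^k).
\]
\end{proposition}

\begin{proof}
Write $K=K(\Lambda)$ and $G=G(1/(4K))$. By \eqref{eq:point}, $|Y^k|\le(1-\frac1{2K})|e^k|$. By \eqref{eq:err1}, \eqref{eq:pyth} and Lemma \ref{lem:res},
\[
\|e^{k+1}\|_\infty\le\|Y^k\|_\infty+\|X^{k+1}\|_\infty\le\Big(1-\frac1{4K}\Big)\|e^k\|_\infty+G\|e^k\|_2 .
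\]
Add $60KG$ times the inequality of Lemma \ref{lem:L2}.
\end{proof}

For the rest of this section, let
\[
\Theta=\max\{2,\ b,\ \cE_0,\ L,\ \epsilon^{\pm1},\ \tau^{\pm1},\ \rho_u^{\pm1},\ \rho_w^{\pm1}\}.
\]
The letter $P$ denotes a quantity of the form $\Theta^C$, where $C$ depends only on $d$ and may change from line to line. The following bound is the key step.

\begin{lemma}\label{lem:bound}
We have $\|e^1\|_\infty\le P\cE_0$. For all $k\ge1$, we have $\|e^k\|_\infty\le P$ and $\|b_k\|_\infty\le P$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:err1} and Lemma \ref{lem:res}. It implies $\sum_{k\ge1}D_k\le\|e^1\|_2^2\le P$.

\emph{Step 1: summability on average.} By \eqref{eq:D} and $b_k\ge2$, we have $\|p^k\|_2^2\le PD_k$, and hence $\|p_1^{k+1}\|_2^2\le PD_k$. The Poincar\'e inequality gives
\[
\big\|q_1^{k+1}-\overline{q_1^{k+1}}\big\|_2^2\le PD_k .
\]
To bound the mean, we average the first equation of \eqref{eq:two}, which gives $\sigma\overline{q_1^{k+1}}=\overline{\xi^k}+\overline{\zeta_1}$. Lemma \ref{lem:secant} yields $|\xi^k|\le P(|p^k|+\xi^kp^k)$. Therefore
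\[
|\overline{\xi^k}|\le P(D_k^{1/2}+D_k)\le PD_k^{1/2}.
\]
Altogether $\|X^{k+1}\|_2^2\le PD_k$, and so $\sum_{k\ge1}\|X^{k+1}\|_2^2\le P$.

\emph{Step 2: summability at every node.} For $m\ge1$ let
\[
W=\sum_{k=1}^m\big(a_1(p_1^{k+1})^2+a_2(q_1^{k+1})^2\big).
\]
Every grid function satisfies $2v\Delta_hv\le\Delta_h(v^2)$. Summing \eqref{eq:local} over $k$ therefore gives
\[
-\Delta_hW\le|e^1|^2-|e^{m+1}|^2\le P .
\]
By Step 1, $\overline W\le P$. Hence $W\le P$ by \eqref{eq:g3}, uniformly in $m$. Thus
\begin{equation}\label{eq:sum}
\sum_{k\ge1}|X^{k+1}(x)|^2\le P\qquad\text{at every node }x.
\end{equation}

\emph{Step 3: a scalar recursion.} Fix a node. By \eqref{eq:err2} and \eqref{eq:pyth}, $|\xi^k|\le(1+\sigma)|e^k|$. Lemma \ref{lem:secant} then gives
\begin{equation}\label{eq:bk}
b_k\le P(1+|e^k|).
\end{equation}
Inserting this into \eqref{eq:point}, we find $|e^k|\le P(1+|e^k|)(|e^k|-|Y^k|)$. Hence there is $\nu=1/P$ such that $|Y^k|\le|e^k|-\nu$ whenever $|e^k|\ge1$. Put $\phi_k=\max\{|e^k|,1+\nu\}$. In all cases $|Y^k|\le\phi_k-\nu$, so
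\[
|e^{k+1}|\le\phi_k-\nu+|X^{k+1}|\le\phi_k+\frac{|X^{k+1}|^2}{4\nu}.
\]
The right side is also at least $1+\nu$, so it bounds $\phi_{k+1}$. By \eqref{eq:sum}, $\phi_k\le P$ for all $k$. The bound on $b_k$ follows from \eqref{eq:bk}.
\end{proof}

\begin{theorem}\label{thm:main}
For each $d\ge1$ there is $C_d$ with the following property. For every grid, every system \eqref{eq:step}, all $\alpha\in[0,1]$, $\rho_u,\rho_w>0$ and all starting values, the iteration \eqref{eq:lin}--\eqref{eq:nonlin} satisfies
\begin{equation}\label{eq:main1}
\cE_k\le\Theta^{C_d}\exp(-k\Theta^{-C_d})\,\cE_0\qquad(k\ge0).
\end{equation}
Moreover, there is $k_0\le\Theta^{C_d}$ such that
\begin{equation}\label{eq:main2}
\cE_k\le\exp\Big(-\frac{k-k_0}{120K(b)}\Big)\cE_0\qquad(k\ge k_0).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bound}, Proposition \ref{prop:contr} applies at every step with some $\Lambda\le P$. For such $\Lambda$ we have $K(\Lambda)\le P$ and $\|e\|_\infty\le\cN_\Lambda(e)\le P\|e\|_\infty$. By \eqref{eq:pyth}, $\cE_k\le P_0\|e^k\|_\infty$ for $k\ge1$, with some $P_0\le P$. This proves \eqref{eq:main1} and the same bound for $\|e^k\|_\infty$.

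We can therefore choose $1\le k_0\le P$ such that $P_0\,\cN_{2b}(e^{k_0})\le\cE_0$ and $\|u_2^{(k)}-u^*\|_\infty\le1/(2b)$ for all $k\ge k_0$. By Lemma \ref{lem:secant}, $b_k\le2b$ for $k\ge k_0$. Proposition \ref{prop:contr} with $\Lambda=2b$ and the inequality $K(2b)\le2K(b)$ give \eqref{eq:main2}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\|u^0\|_\infty\le1$ and $|\overline{u^0}|\le m<1$. At every step of the first-order scheme, the iteration with the standard start satisfies
\[
\|u_2^{(k)}-u^{n+1}\|_\infty\le\cE_k\le Ce^{-k/C},
\]
where $C$ depends only on $d,L,\epsilon,\theta_0,\tau,m,\rho_u,\rho_w$. The same holds for the second-order scheme started by one first-order step, with $C$ depending also on $A$ and $n$. The dependence on $n$ disappears if $3A\tau\theta_0^2<\epsilon^2$.
\end{corollary}

\begin{proof}
Both schemes conserve the mean. For the first-order scheme, Lemma \ref{lem:sep} bounds $b$ and $\cE_0$, and hence $\Theta$, in terms of the listed quantities. It also bounds $\|\Delta_hu^1\|_\infty$. For the second-order scheme, with $\chi=A\tau\theta_0^2$, it gives
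\[
(\epsilon^2+\chi)\|\Delta_hu^{n+1}\|_\infty\le C+4\chi\|\Delta_hu^n\|_\infty .
\]
So $\|g_1\|_\infty$, and with it $\Theta$, is bounded independently of $h$ at each step. The bound is uniform in $n$ if $3\chi<\epsilon^2$. Now apply \eqref{eq:main1}.
\end{proof}

\begin{remark}
Since $X^{k+1}=e^{k+1}-Y^k$, the iterates $u_1^{(k)}$ and $w_1^{(k)}$ converge at the same rate. The stopping criteria of \cite{LLQ} are therefore met after a number of iterations that is bounded independently of $h$ and grows only logarithmically with the inverse tolerance.
\end{remark}

\section{Sharpness and dependence on the time step}\label{sec:sharp}

\subsection{The optimal rate and the choice of penalties}

For a given system \eqref{eq:step}, let $\varrho$ be the supremum of $\limsup_k\cE_k^{1/k}$ over all starting values. Fix $L,\epsilon,\tau,\alpha,\rho_u,\rho_w$. For $b\ge2$, let $K_*(b)$ be the supremum of $(1-\varrho)^{-1}$ over all grids and all data with $\max\beta'(u^*)\le b$. Up to a constant factor, this is the worst-case asymptotic number of iterations per digit.

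\begin{theorem}\label{thm:sharp}
Assume $\epsilon\sqrt\tau\le L^2$. If $\rho_u\rho_w=1$, then
\[
\tfrac1{344}K(b)\le K_*(b)\le121K(b).
\]
For all $\alpha,\rho_u,\rho_w$ we have $K_*(b)\ge\frac1{13}\sqrt{1+b/\kappa}$. The choice $\rho_u=1/\rho_w=\sqrt{\kappa(\kappa+b)}$ gives $K(b)=8\sqrt{1+b/\kappa}$.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:main2}, and the last assertion from \eqref{eq:K}.

For the lower bounds, take either scheme with constant data equal to $m$, where $\beta'(m)\le b$. Then $u^*\equiv m$. The map $e^k\mapsto e^{k+1}$, $k\ge1$, is smooth. Every value of $e^1$ occurs, as one sees by taking $Z^0=Y^0$. By Lemmas \ref{lem:secant} and \ref{lem:L2}, the derivative of this map at $0$ has spectral radius less than one. We use the linear convergence theorem \cite[10.1.4]{OR}: if a map is differentiable at a fixed point and its derivative there has spectral radius less than one, then this radius is the supremum of the root convergence factors of the orbits converging to the point. Thus $\varrho$ equals the spectral radius of the derivative.

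On an eigenspace of $-\Delta_h$ with eigenvalue $\lambda$, the derivative acts by the matrix $T=(I+M_1)^{-1}(I+M_1M_2)(I+M_2)^{-1}$, where
\[
M_1=\begin{pmatrix}a_1\lambda&-\alpha\sigma\\ \alpha\sigma&a_2\lambda\end{pmatrix},\qquad
M_2=\begin{pmatrix}b'&-\alpha'\sigma\\ \alpha'\sigma&0\end{pmatrix},\qquad b'=\frac{\beta'(m)}{\rho_u}.
\]
Since $(I-T)^{-1}=(I+M_2)(M_1+M_2)^{-1}(I+M_1)$, we get
\begin{align*}
\tr(I-T)^{-1}&=2+\tr\big[(M_1+M_2)^{-1}(I+M_1M_2)\big]\\
&=2+\frac{(1+\alpha'^2\sigma^2)(a_1+a_2)\lambda+(1+\alpha^2\sigma^2+a_1a_2\lambda^2)b'}{a_1a_2\lambda^2+a_2b'\lambda+\sigma^2}.
\end{align*}
The trace is at most $2/(1-\varrho)$. Dropping nonnegative terms and returning to the original parameters, we obtain
\[
2K_*(b)\ge\frac{(\tau\rho_u+\epsilon^2\rho_w)\lambda+\epsilon^2\tau\lambda^2\beta'(m)/\rho_u}{\epsilon^2\tau\lambda^2+\beta'(m)\tau\lambda+1}.
\]
By letting $N\to\infty$, we may use this for every $\lambda=4\pi^2j^2/L^2$ with $j\in\mathbb N$.

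First take $\beta'(m)=b$ and let $j\to\infty$. Then take $m=0$ and $j=\lfloor L(\epsilon\sqrt\tau)^{-1/2}\rfloor\ge1$, for which $1\le\epsilon\sqrt\tau\,\lambda\le4\pi^2$. These two choices give
\begin{equation}\label{eq:lower}
2K_*(b)\ge\frac b{\rho_u},\qquad 2K_*(b)\ge\frac{\rho_u+\rho_w(\kappa-1)^2}{41\kappa}.
\end{equation}
Multiplying them gives $K_*(b)^2\ge b/(164\kappa)$. Together with $K_*\ge1$, this yields the general lower bound. If $\rho_u\rho_w=1$, we use $\kappa\le b+(\kappa-1)^2/\kappa$ and \eqref{eq:lower} to get
\[
K(b)\le4\Big(\frac{2b}{\rho_u}+\frac{\rho_u+\rho_w(\kappa-1)^2}\kappa\Big)\le344K_*(b).\qedhere
\]
\end{proof}

\subsection{Uniformity in the time step}

From now on $d\le3$, $0<\tau\le1$, and $(u^n,w^n)$ is the exact solution of the first-order scheme \eqref{eq:first} with $\|u^0\|_\infty<1$. We set $w^0=\beta(u^0)-\epsilon^2\Delta_hu^0-\theta_0u^0$ and consider data with
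\begin{equation}\label{eq:H}
\|\nabla_hw^0\|_2+|\beta(\overline{u^0})|\le R .
\end{equation}
In this subsection $C$ depends only on $L,\epsilon,\theta_0,R$. The following lemma is the usual $H^1$ estimate for the chemical potential; compare the proof of \cite[Lemma 3.2]{ZWC}.

\begin{lemma}\label{lem:traj}
Under \eqref{eq:H}, for all $n\ge0$,
\begin{gather*}
\|\nabla_hw^{n+1}\|_2\le C,\qquad\osc w^{n+1}\le C\omega_d(\tau),\\
\|u^{n+1}-u^n\|_2\le C\tau^{1/2},\qquad\|u^{n+1}-u^n\|_\infty\le C\tau^{1/8}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $u^{-1}=u^0$ and $z^n=u^n-u^{n-1}$. Test the formula for $w^n$ with $-\Delta_hu^n$. Since $\langle\beta(u^n),-\Delta_hu^n\rangle\ge0$,
\begin{equation}\label{eq:H2}
\epsilon^2\|\Delta_hu^n\|_2\le\|w^n-\overline{w^n}\|_2+\theta_0 .
\end{equation}
With $n=0$, this bounds $E_h(u^0)$, where $E_h(u)=\overline{F(u)}-\frac{\theta_0}2\|u\|_2^2+\frac{\epsilon^2}2\|\nabla_hu\|_2^2\ge-\theta_0/2$. Convexity gives the energy law $E_h(u^{n+1})+\tau\|\nabla_hw^{n+1}\|_2^2\le E_h(u^n)$, as in \cite{CWWW}. Hence $\sum_n\tau\|\nabla_hw^{n+1}\|_2^2\le C$.

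Next, test
\[
w^{n+1}-w^n=\beta(u^{n+1})-\beta(u^n)-\epsilon^2\Delta_hz^{n+1}-\theta_0z^n
\]
with $z^{n+1}=\tau\Delta_hw^{n+1}$. Monotonicity of $\beta$ and Young's inequality give
\begin{multline*}
\frac\tau2\big(\|\nabla_hw^{n+1}\|_2^2-\|\nabla_hw^n\|_2^2\big)+\epsilon^2\|\nabla_hz^{n+1}\|_2^2\\
\le\epsilon^2\|\nabla_hz^n\|_2^2+\frac{\theta_0^2\tau^2}{4\epsilon^2}\|\nabla_hw^{n+1}\|_2^2 .
\end{multline*}
Summation yields $\|\nabla_hw^n\|_2^2+\tau^{-1}\|\nabla_hz^n\|_2^2\le C$. Since $z^n$ has mean zero, $\|z^n\|_2\le C\tau^{1/2}$. By \eqref{eq:H2}, $\|\Delta_hz^n\|_2\le C$, so \eqref{eq:g4} with $t=\tau^{1/2}$ gives $\|z^n\|_\infty\le C\tau^{1/8}$. Finally, apply \eqref{eq:g5} with $t=\tau$ and use $\tau\|\Delta_hw^{n+1}\|_\infty\le2$.
\end{proof}

The penalties in the next theorem are those used in the convergence test of \cite{LLQ}.

\begin{theorem}\label{thm:uniform}
Assume \eqref{eq:H}, and take $\rho_u=\tau^{-1/2}$, $\rho_w=\tau^{1/2}$ and the standard start. If $d\le2$, then
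\[
\|u_2^{(k)}-u^{n+1}\|_\infty\le Ce^{-k/C}\qquad\text{for all }k,\ n,\ h\text{ and }\tau\le1 .
\]
If $d=3$, the same bound holds at every step at which $\max\beta'(u^{n+1})\le R\tau^{-1/9}$.
\end{theorem}

\begin{proof}
Write $(u^*,w^*)=(u^{n+1},w^{n+1})$. If $d\le2$, Lemmas \ref{lem:sep} and \ref{lem:traj} give $\|\beta(u^*)\|_\infty\le C\sqrt{\log(2/\tau)}$. So in all cases
\[
b\le C\tau^{-1/9},\qquad\|\beta(u^*)\|_\infty\le C\log(2/\tau).
\]
Since $\overline{w^*}=\overline{\beta(u^*)}-\theta_0\overline{u^n}$, Lemma \ref{lem:traj} gives $\|w^*\|_2\le C\log(2/\tau)$ and $\|w^*\|_\infty\le C\tau^{-1/4}$. The same two bounds hold for $u_3^*$.

For these penalties, $\sigma=1$, $a\ge\sqrt\tau/C$, and
\[
K(2b)=4\Big(\frac1{\epsilon+\sqrt\tau}+\epsilon+\sqrt\tau+2b\sqrt\tau\Big)\le C .
\]
Hence $G(1)\le G(1/(4K(2b)))\le C\tau^{-3/8}$. The initial errors are
\[
\rho_u^{-1/2}Z^0=(u^n-u^*,-\sqrt\tau\,w^*),\qquad\rho_u^{-1/2}Y^0=-(\sqrt\tau\,u_3^*,\ \alpha'(u^*-u^n)).
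\]
Each has $\|\cdot\|_2$ norm at most $C\tau^{1/2}\log(2/\tau)$ and maximum norm at most $C\tau^{1/8}$. By \eqref{eq:err1} and Lemma \ref{lem:res},
\[
\rho_u^{-1/2}\cN_{2b}(e^1)\le C\tau^{1/8}\log(2/\tau).
\]
The right side is at most $1/(2b)$ if $\tau\le\tau_0$, where $\tau_0>0$ depends only on $L,\epsilon,\theta_0,R$.

Let $\tau\le\tau_0$. We have $\|u_2^{(k)}-u^*\|_\infty\le\rho_u^{-1/2}\cN_{2b}(e^k)$ for $k\ge1$. By induction on $k$, Lemma \ref{lem:secant} and Proposition \ref{prop:contr} show that $b_k\le2b$ and that $\cN_{2b}(e^k)$ contracts by the factor $1-1/C$ at every step. For $\tau_0\le\tau\le1$ we have $\Theta\le C$, and \eqref{eq:main1} applies.
\end{proof}

\subsection{A counterexample to uniformity}

The additional condition in three dimensions cannot be dropped. The example exploits the lack of a maximum principle for $1+\epsilon^2\tau\Delta^2$.

\begin{theorem}\label{thm:counter}
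Let $d\le3$, and fix $L,\epsilon,\theta_0>0$ and $s\ge1$. There are $R,\mu,\tau_0>0$ such that, for each $\tau\le\tau_0$, there is a smooth periodic function $u^0$ with values in $(-1,1)$ for which the following holds on all sufficiently fine grids.
\begin{enumerate}
\item[(i)] We have $|\overline{u^0}|\le3/4$ and $\|\nabla_hu^0\|_\infty\le R$. If $d=3$, then \eqref{eq:H} holds.
\item[(ii)] For all $\alpha\in[0,1]$ and $\rho_u,\rho_w\in[\tau^s,\tau^{-s}]$, the iteration for $u^1$ with the standard start satisfies
\[
\|u_2^{(k)}-u^1\|_\infty\ge\tau^\mu k^{-4}\qquad\text{for }1\le k\le\exp(\tau^{-1/17}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Constants $c,C$ depend only on $L,\epsilon,\theta_0,s$. Throughout, $\tau$ is small and $h$ is small in terms of $\tau$.

\emph{Step 1: the datum.} Let $\phi\ge0$ be smooth, supported in the unit ball of $\mathbb R^d$, with integral one. Let $\psi$ be the Schwartz function with $\psi+\Delta^2\psi=\phi$. Then $\int\psi=1$ and $\int x_1^4\psi=\int x_1^4\phi-24<0$. So $\psi$ is negative somewhere, and there is $V\in C_c^\infty(\mathbb R^d)$ with $V\ge0$ and $\int V\psi=-1$. Put $\ell=(\epsilon^2\tau)^{1/4}$, and define $u^0$ on $[-L/2,L/2]^d$ by
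\[
1-u^0(x)=\ell^2+\frac1d\sum_{i=1}^d\sin^2\frac{\pi x_i}L+\ell^{7/4}V(x/\ell).
\]
Then $u^0\ge-1/2$ and $1-|u^0|\ge\ell^2$. Moreover $|\nabla u^0|\le C$, and the mean of $u^0$ is close to $1/2$. If $d=3$, then $\|\nabla\Delta u^0\|_{L^2}\le C(1+\ell^{1/4})$. Also
\[
|\nabla\beta(u^0)|\le\frac{C|\nabla u^0|}{1-u^0}\le\frac C{|x|}+C\ell^{-5/4}\mathbf 1_{\{|x|\le C\ell\}},
\]
which is bounded in $L^2$ uniformly in $\ell$. For fixed $\tau$, the grid norms converge to the normalized continuous norms as $h\to0$. This proves (i).

\emph{Step 2: the solution nearly touches a pure phase.} Let $\cM=\|\beta(u^1)\|_\infty$ and $\psi_\ell(x)=\sum_{j\in\mathbb Z^d}\psi((x+jL)/\ell)$. Then $(1+\ell^4\Delta^2)\psi_\ell\ge0$. The scheme reads
\[
(1+\ell^4\Delta_h^2)(1-u^1)=1-u^0-\tau\Delta_h(\beta(u^1)-\theta_0u^0).
\]
Test it with $\psi_\ell$. Since $0<1-u^1<2$, the left side is at least $-o(1)$ as $h\to0$. Therefore
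\[
\tau(\cM+\theta_0)\,\overline{|\Delta_h\psi_\ell|}\ge-\langle1-u^0,\psi_\ell\rangle-o(1).
\]
As $h\to0$, the mean $\overline{|\Delta_h\psi_\ell|}$ has a limit that is at most $C\ell^{d-2}$, and
\[
L^d\langle1-u^0,\psi_\ell\rangle\to\int_{\mathbb R^d}(1-u^0(x))\psi(x/\ell)\,dx=-\ell^{d+7/4}+O(\ell^{d+2}).
\]
It follows that $\cM+\theta_0\ge c\ell^{-1/4}$, and so
\begin{equation}\label{eq:M}
\cM\ge c\tau^{-1/16}.
\end{equation}
From now on we use only \eqref{eq:M}, the first two bounds in (i), and $1-|u^0|\ge\ell^2$. These properties, the scheme and the iteration are invariant under a change of sign. We may thus assume that $\beta(u^1(x_*))=\cM$ at some node $x_*$.

\emph{Step 3: the iterates are regular.} Let $[v]$ be the H\"older seminorm of exponent $1/2$ on the grid. By Lemma \ref{lem:sep} and the scheme, the maximum norms of $\beta(u^1)$, $w^1$, $\Delta_hu^1$ and $\Delta_hw^1$ are at most $C/\tau$. Thus $\|Z^0\|_2+\|Y^0\|_2\le\tau^{-C}$. By \eqref{eq:err1} and \eqref{eq:D}, we get $\|e^k\|_2\le\tau^{-C}$ and then $\|\Delta_hX^k\|_2\le\tau^{-C}$ for all $k\ge1$. Now \eqref{eq:g6} gives
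\[
[u^1]+[w^1]+[u_1^{(k)}]+[w_1^{(k)}]\le\tau^{-C}.
\]
Fix two nodes $x,x'$ and write $\delta v=v(x)-v(x')$. Set
\begin{gather*}
\tilde X^k=(\rho_u^{1/2}\delta u_1^{(k)},\rho_w^{1/2}\delta w_1^{(k)}),\qquad\tilde Z^k=(\rho_u^{1/2}\delta u_2^{(k)},\rho_w^{1/2}\delta w_2^{(k)}),\\
\tilde Y^k=\big(\rho_u^{-1/2}\delta(u_3^{(k)}+\theta_0u^0),\ \rho_w^{-1/2}\delta(w_3^{(k)}+\alpha'u^0)\big).
\end{gather*}
By \eqref{eq:nonlin}, for $k\ge1$,
\[
\tilde Y^k=(\rho_u^{-1/2}\delta\beta(u_2^{(k)}),0)+\alpha'\sigma J\tilde Z^k,\qquad\tilde Y^k+\tilde Z^k=\tilde Y^{k-1}+\tilde X^k .
\]
The first identity gives $\tilde Y^k\cdot\tilde Z^k\ge0$. The second then shows that $|\tilde Y^k|$ and $|\tilde Z^k|$ are at most $|\tilde Y^{k-1}|+|\tilde X^k|$. By induction both are at most $k\tau^{-C}|x-x'|^{1/2}$. The first identity now yields
\[
[\beta(u_2^{(k)})]\le k\tau^{-C}.
\]

\emph{Step 4: conclusion.} Let $1\le k\le\exp(\tau^{-1/17})$, and put $\varsigma=\tau^\nu k^{-2}$ and $\eta=\varsigma^2/100$. By Step 3, we can fix the constant $\nu\ge1$ so large that, between nodes at distance at most $\varsigma$, the function $w^1$ changes by at most $1$ and $\beta(u_2^{(k)})$ changes by at most $\log2$. Between such nodes $1-u_2^{(k)}$ changes by a factor of at most $2$. For small $\tau$ we have $5\eta\le\ell^2$ and, by \eqref{eq:M}, $\log(4/\eta)\le\cM/2$. We take $h$ so small that, for all $k$ in the stated range, $h\le\varsigma/2$ and $v:=1-u^1$ changes by at most $\eta$ between neighboring nodes.

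Since $u^1$ is maximal at $x_*$, we have $w^1(x_*)\ge\cM-\theta_0$. Also $v(x_*)\le2e^{-\cM}\le\eta$. Starting at $x_*$, move to neighbors with larger values of $w^1$ until a local maximum is reached. There $u^1-u^0=\tau\Delta_hw^1\le0$, so $v\ge\ell^2\ge5\eta$. Hence the path contains a node $x_0$ with
\[
4\eta\le v(x_0)\le5\eta,\qquad w^1(x_0)\ge\cM-\theta_0 .
\]

Suppose that $\|u_2^{(k)}-u^1\|_\infty\le\eta$, and let $B$ be the set of nodes with $|x-x_0|\le\varsigma$. Then $1-u_2^{(k)}$ lies in $[3\eta,6\eta]$ at $x_0$, and in $[3\eta/2,12\eta]$ on $B$. Thus $\eta/2\le v\le13\eta$ on $B$. In particular $\beta(u^1)\le\log(4/\eta)\le\cM/2$ on $B$, and so
\[
\epsilon^2\Delta_hv=w^1+\theta_0u^0-\beta(u^1)\ge\cM/2-2\theta_0-1>2d\epsilon^2\qquad\text{on }B .
\]
Therefore $v-|x-x_0|^2$ has positive discrete Laplacian on $B$. Its maximum over $B$ is attained at a node $x$ that has a neighbor outside $B$. At this node
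\[
v(x)\ge|x-x_0|^2\ge\varsigma^2/4=25\eta,
\]
a contradiction. This proves (ii) with $\mu=2\nu+1$.
\end{proof}

\begin{remark}
For $d=3$, Theorem \ref{thm:counter} rules out even a bound of the form $\tau^{-C}\exp(-\tau^Ck)$ on the class \eqref{eq:H}. For $d\le2$, it shows that \eqref{eq:H} cannot be replaced in Theorem \ref{thm:uniform} by bounds on the mean and the energy, or on the mean and the Lipschitz constant, of $u^0$.
\end{remark}

\section{Concluding remarks}\label{sec:concl}

The solver of \cite{LLQ} converges linearly on all grids at once, under no hypothesis beyond those of its original convergence theorem. Its speed is governed by the distance of the discrete solution from the pure phases. With well-chosen penalties, the worst-case number of iterations per digit is of order $\sqrt{1+b/\kappa}$. On the class \eqref{eq:H}, uniformity in the time step holds in one and two dimensions and fails in three.

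Some questions are left open. We have not optimized the polynomial bound on the transient $k_0$, and we have shown that $K(b)$ is sharp only for $\rho_u\rho_w=1$. The results on uniformity in the time step concern the first-order scheme. Finally, the data in Theorem \ref{thm:counter} depend on $\tau$. For one fixed smooth datum in three dimensions, Theorem \ref{thm:uniform} reduces uniformity to the bound $1-\|u^n\|_\infty\ge c\tau^{1/9}$. This is a weak form of the strict separation property, and we do not know whether it holds.

\begin{thebibliography}{99}

\bibitem{BG} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{CH} J. W. Cahn and J. E. Hilliard, \emph{Free energy of a nonuniform system. I. Interfacial free energy}, J. Chem. Phys. \textbf{28} (1958), 258--267.

\bibitem{CWWW} W. Chen, C. Wang, X. Wang, and S. M. Wise, \emph{Positivity-preserving, energy stable numerical schemes for the Cahn-Hilliard equation with logarithmic potential}, J. Comput. Phys. X \textbf{3} (2019), 100031.

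\bibitem{DWW} A. E. Diegel, C. Wang, and S. M. Wise, \emph{Convergence analysis of a preconditioned steepest descent solver for the Cahn-Hilliard equation with logarithmic potential}, Int. J. Numer. Anal. Model. \textbf{22} (2025), 483--509.

\bibitem{Du} G. Duvaut, \emph{R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e)}, C. R. Acad. Sci. Paris S\'er. A \textbf{276} (1973), 1461--1463.

\bibitem{EB} J. Eckstein and D. P. Bertsekas, \emph{On the Douglas-Rachford splitting method and the proximal point algorithm for maximal monotone operators}, Math. Program. \textbf{55} (1992), 293--318.

\bibitem{GB} P. Giselsson and S. Boyd, \emph{Linear convergence and metric selection for Douglas-Rachford splitting and ADMM}, IEEE Trans. Automat. Control \textbf{62} (2017), 532--544.

\bibitem{JLL} P. Jiang, S. Liang, and T. Lu, \emph{An unconditionally linearly convergent ADMM approach for the Allen-Cahn equation with Flory-Huggins potential}, arXiv:2605.26623 (2026).

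\bibitem{JL} P. Jiang and T. Lu, \emph{Mesh-uniform residual convergence of ADMM for slope-selection epitaxy and the phase-field crystal equation}, arXiv:2611.38635 (2026).

\bibitem{LLLQ} R. Li, S. Liang, X. Liu, and Z. Qiao, \emph{Resolving logarithmic singularities in structurally symmetric multi-component Cahn-Hilliard equations: An alternating direction method of multipliers approach}, arXiv:2612.05404 (2026).

\bibitem{LLQ} R. Li, S. Liang, and Z. Qiao, \emph{Overcoming logarithmic singularities in the Cahn-Hilliard equation with Flory-Huggins potential: An unconditionally convergent ADMM approach}, arXiv:2506.09361 (2025).

\bibitem{LM} P.-L. Lions and B. Mercier, \emph{Splitting algorithms for the sum of two nonlinear operators}, SIAM J. Numer. Anal. \textbf{16} (1979), 964--979.

\bibitem{MV} W. M. Moursi and L. Vandenberghe, \emph{Douglas-Rachford splitting for a Lipschitz continuous and a strongly monotone operator}, arXiv:1805.09396 (2018).

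\bibitem{OR} J. M. Ortega and W. C. Rheinboldt, \emph{Iterative solution of nonlinear equations in several variables}, Academic Press, New York, 1970.

\bibitem{ZWC} H. Zhu, H. Wu, and W. Chen, \emph{A fully decoupled, linearly convergent primal-dual hybrid gradient solver for the Cahn-Hilliard equation with Flory-Huggins potential}, arXiv:2612.28155 (2026).

\end{thebibliography}

\end{document}
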